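# The initial trace classifies all positive solutions of $u_t-\Delta u+h(t)f(u)=0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Al Sayed and Véron classified the positive solutions of $u_t-\Delta u+t^\alpha u^q=0$ in $\mathbb R^N\times(0,\infty)$ by their initial trace when $1<q<1+2(1+\alpha)/N$. We remove the upper bound on $q$. Our classification holds for every doubling coefficient $h(t)$, for convex nonlinearities of power-like growth, and for the Dirichlet problem in Lipschitz domains, with no restriction on the trace near the boundary. An example shows that the hypothesis on $h$ cannot be dropped.

## 1. Introduction

### 1.1 Known results

Consider nonnegative solutions of $u_t-\Delta u+t^\alpha u^q=0$, where $\alpha>-1$ and $q>1$. Put $q_c=1+2(1+\alpha)/N$ and $q'=q/(q-1)$.

* **Subcritical case.** For $q<q_c$, the classical initial trace is a bijection from the solutions in $\mathbb R^N\times(0,\infty)$ onto the outer regular Borel measures. This is due to Marcus and Véron [MV1] for $\alpha=0$, and to Al Sayed and Véron [AV] for $\alpha>-1$. In a domain with compact $C^2$ boundary, [AV, Theorem E] states uniqueness when the trace has no singular points near the boundary and is bounded there.
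* **The case $q\ge q_c$, $\alpha=0$, in $\mathbb R^N$.** The classical trace no longer determines the solution [LG, MV1]. Baras and Pierre [BP] characterised the admissible measures by the Bessel capacity $C_{2/q,q'}$, and Marcus and Véron [MV3] proved capacitary estimates. Gkikas and Véron [GV] obtained a complete classification by a fine trace, following the elliptic theory of [DK, Ms, D, M].
* **Boundary singularities.** Isolated boundary singularities were studied for $\alpha=0$ in [MV2], and recently for a spatial weight in [AJ].

To my knowledge, no complete classification was known in the supercritical range if $\alpha\neq0$, or if $\Omega\ne\mathbb R^N$, or if the nonlinearity is not a power. Theorem 1 covers all three cases simultaneously.

### 1.2 Results

We study
$$u_t-\Delta u+h(t)f(u)=0\ \text{ in }\Omega\times(0,\infty),\qquad u=0\ \text{ on }\partial\Omega\times(0,\infty),\tag{E}$$
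under the following hypotheses.

* $\Omega$ is $\mathbb R^N$, a domain with compact Lipschitz boundary, or the region above a Lipschitz graph.
* $h\in C^1(0,\infty)$ is positive and *doubling*: $C^{-1}h(s)\le h(t)\le Ch(s)$ whenever $s\le t\le2s$.
* $f\in C^1[0,\infty)$ is convex, $f(0)=0$, $f>0$ on $(0,\infty)$, and $q_1f(r)\le rf'(r)\le q_2f(r)$ for some $1<q_1\le q_2<\infty$.

Examples of $f$ are $r^q$, $r^{q_1}+r^{q_2}$ and $r^q\log(e+r)$. A *solution* is a nonnegative classical solution of (E) that is continuous on $\overline\Omega\times(0,\infty)$. Nothing is assumed at $t=0$ or at infinity.

Put $X=\overline\Omega$. All subsets of $X$ considered are Borel, all measures are nonnegative, and $|\mu|=\mu(X)$. Define $(\rho,\lambda)$ as follows.

* If $\Omega=\mathbb R^N$, then $\rho=1$ and $\lambda=0$.
* If $\Omega$ is bounded, then $\rho>0$ is a first Dirichlet eigenfunction of $-\Delta$, with eigenvalue $\lambda$.
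* Otherwise $\rho$ is a positive harmonic function vanishing on $\partial\Omega$, and $\lambda=0$.

Let $k_t$ be the Dirichlet heat kernel. The quotient $k_t(x,y)/\rho(y)$ extends continuously to $y\in X$. For a finite measure $\mu$ on $X$ put
$$H\mu(x,t)=\int_X\frac{k_t(x,y)}{\rho(y)}\,d\mu(y),\qquad \mathcal E(\mu)=\int_0^1\!\!\int_\Omega e^{\lambda t}h(t)f(H\mu)\,\rho\,dx\,dt,$$
and define
$$\operatorname{Cap}(E)=\sup\{|\mu|-\mathcal E(\mu):\ \mu\text{ finite and carried by }E\}.$$
A set is *polar* if its capacity is zero. A set $O$ is *quasi-open* if $\operatorname{Cap}(O\triangle O')$ can be made arbitrarily small with $O'$ open in $X$. A *fine measure* is a Borel measure $\nu$ on $X$, with values in $[0,\infty]$, that vanishes on polar sets and satisfies
$$\nu(E)=\inf\{\nu(O):\ O\supset E,\ O\text{ quasi-open}\}\quad\text{for all }E.$$

A solution is *moderate* if $\int u(x,t)\rho(x)\,dx$ stays bounded as $t\to0$. In that case $\rho u(\cdot,t)\,dx$ converges to a finite measure $\mu$ on $X$ that determines $u$ (Lemma 6). We write $u=u_\mu$ and call $\mu$ *good*. Set
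$$\mathcal I(u)=\{\mu\text{ good}:u_\mu\le u\},\qquad \operatorname{tr}u\,(E)=\sup_{\mu\in\mathcal I(u)}\mu(E),$$
$$U_E=\sup\{u_\mu:\mu\text{ good and carried by }E\}.$$

**Theorem 1.**

(a) A finite measure is good if and only if it vanishes on polar sets.

(b) Every solution is the limit of an increasing sequence of moderate solutions.

(c) The map $u\mapsto\operatorname{tr}u$ is an order isomorphism from the set of all solutions onto the set of fine measures. Its inverse is $\nu\mapsto\sup\{u_\mu:\mu\le\nu,\ \mu\text{ finite}\}$.

(d) Let $\nu=\operatorname{tr}u$ and let $O\subset X$ be open. If $\nu(O)=\infty$, then $\int_Ou(x,t)\rho\,dx\to\infty$ as $t\to0$. If $\nu(O)<\infty$, then $\int u(x,t)\zeta\rho\,dx\to\int\zeta\,d\nu$ for all $\zeta\in C_c(O)$.

(e) There is a constant $C$ such that, for every $E$,
$$\operatorname{Cap}(E)\le e^{\lambda}\int_\Omega U_E(x,1)\rho\,dx\le C\operatorname{Cap}(E).$$

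Part (d) recovers the classical trace from $\operatorname{tr}u$. Proposition 10 expresses $\operatorname{tr}u$ itself through a limit as $t\to0$.

**Corollary 2.** Let $h=t^\alpha$ and $f(r)=r^q$, with $\alpha>-1$ and $q>1$.

(i) Let $\Omega=\mathbb R^N$. If $q<q_c$, the fine measures are the outer regular Borel measures, and Theorem 1 gives the classification of [AV]. If $q\ge q_c$, then $\operatorname{Cap}$ is comparable to the Bessel capacity $C_{2(1+\alpha)/q,\,q'}$.

(ii) Let $\partial\Omega$ be nonempty, compact and $C^2$.

* If $q<q_c$, the restriction of $\operatorname{tr}u$ to $\Omega$ is the classical trace.
* If $q<1+2(1+\alpha)/(N+1)$, the solutions correspond bijectively to all outer regular Borel measures on $\overline\Omega$.
* The set $\partial\Omega$ is polar if and only if $q\ge2+\alpha$.

In particular, for $q<2+\alpha$ there are positive solutions whose classical trace in $\Omega$ is zero. In this range the uniqueness assertion of [AV, Theorem E] therefore requires a condition on $\partial\Omega\times\{0\}$. This is why our traces live on $\overline\Omega$.

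**Theorem 3.** Let $\Omega=\mathbb R^N$, $f(r)=r^q$ and $q\ge1+2/N$. There is a smooth, positive, bounded, nondecreasing function $h$ on $(0,\infty)$ for which some positive solution lies above no nonzero moderate solution. Thus (b) and (c) can fail without the doubling hypothesis.

**Method and credit.** The main new step is Lemma 5. Multiplying any solution by a solution of an adjoint linear equation produces data whose energy is bounded by their mass. This gives both (b) and (e), without Besov spaces or Wiener tests.

Several other ideas are borrowed.

* Viewing $u$ as a solution of a linear equation with a Hardy-type potential comes from [M, GV]. Lemma 4 is related to [GV, Theorem B].
* Increasing limits of moderate solutions, and the Feynman–Kac description of the regular set, come from [DK].
* The time shift and the convexity argument in Section 6 come from [MV1, AV].

## 2. Preliminaries

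Unless otherwise indicated, constants $c,C>0$ depend only on $\Omega,\rho,h,f$.

### 2.1 The heat kernel

Put $dm=\rho^2dx$ and $\langle v\rangle=\int_Xv\,dm$. Balls are taken in $X$. Let
$$m_t(x)=m(B(x,\sqrt t)),\qquad \gamma^a_t(x,y)=\frac{e^{-a|x-y|^2/t}}{m_t(x)},\qquad p_t(x,y)=\frac{e^{\lambda t}k_t(x,y)}{\rho(x)\rho(y)}.$$
Our domains are inner uniform, and their inner metric is comparable to the Euclidean one. The following is elementary in $\mathbb R^N$. It is proved in [GS, Chapters 4–5] for unbounded domains, together with the existence of $\rho$, and in [LS, Sections 6–7] for bounded ones.

> The measure $m$ is doubling. The kernel $p$ extends continuously to $(0,\infty)\times X\times X$. It is the symmetric transition density, with respect to $m$, of a conservative diffusion $\xi$ on $X$. For some $0<a\le b$ and all $t>0$,
> $$c\gamma_t^b\le p_t\le C\gamma_t^a.\tag{1}$$

We use three consequences of doubling without comment. For $L\ge1$ and $\delta>0$,
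$$m_{Lt}\le C_Lm_t,\qquad m_t(y)\le C_\delta e^{\delta|x-y|^2/t}m_t(x),\qquad\int\gamma_t^\delta(x,y)\,dm(y)\le C_\delta .$$
Let $P_t$ be the operator with kernel $p_t$. For finite $\mu$, the measures $(P_t\mu)m$ converge to $\mu$ *narrowly*, that is, against $C_b(X)$. Hence, if $0\le\eta_n\le P_{s_n}\mu$ and $s_n\to0$, a subsequence of $\eta_nm$ converges narrowly to a measure $\le\mu$.

### 2.2 Universal bounds

The function $f$ is superadditive, so sums of solutions are supersolutions. Also $\theta^{q_2}f(r)\le f(\theta r)\le\theta^{q_1}f(r)$ for $0\le\theta\le1$.

Fix $t>0$. Let $Y'=-hf(Y)$ with $Y(t/2)=\infty$. Let $W_R$ be the Keller–Osserman solution of $\Delta W=(\min_{[t/2,t]}h)f(W)$ in $\{|x|<R\}$ that is infinite on the boundary. Comparing a solution $u$ with $Y+W_R$ and letting $R\to\infty$ gives $u(\cdot,t)\le Y(t)$. Since
$$\int_{t/2}^th=\int_{Y(t)}^\infty\frac{dr}{f(r)}\le\frac{Y(t)}{(q_1-1)f(Y(t))},$$
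the doubling of $h$ yields constants $\kappa,\beta$ such that every solution satisfies
$$V_u:=h\,\frac{f(u)}u\le\frac\kappa t\quad(t>0),\qquad u\le Ct^{-\beta}\quad(t\le1).\tag{2}$$
We set $V_u=0$ where $u=0$.

The following facts are then standard consequences of parabolic regularity and the maximum principle.

* Bounded nonnegative data at a time $s>0$ generate a unique solution for $t>s$, and the comparison principle holds.
* Any sequence of solutions defined for $t>s_n$, with $s_n\to0$, has a subsequence converging locally uniformly to a solution.
* Consequently, the supremum of an upward directed family of solutions is a solution. It is the limit of an increasing sequence from the family.
* Two ordered solutions that agree at one time coincide.

### 2.3 Normalisation

**From here to the end of Section 7, we replace each solution, subsolution or supersolution $u$ by $e^{\lambda t}u/\rho$.** We keep the same letter and the same potential $V_u$. Sub- and supersolutions are understood to be nonnegative and, before normalisation, bounded on compact time intervals and zero on the lateral boundary.

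Put
$$g(x,t,r)=h(t)\,e^{\lambda t}\rho(x)^{-1}f(e^{-\lambda t}\rho(x)r),$$
usually written $g(r)$. Then $V_u=g(u)/u$ and
$$u(t)+\int_s^tP_{t-\tau}\,g(u(\tau))\,d\tau=P_{t-s}u(s).\tag{3}$$
The function $g$ is convex in $r$, and
$$\theta^{q_2}g(r)\le g(\theta r)\le\theta^{q_1}g(r)\ \ (0\le\theta\le1),\qquad g(x,t,r)\le C_L\,g(x,Lt,r)\ \ (t\le1\le L).\tag{4}$$

We have $\mathcal E(\mu)=\int_0^1\langle g(P_t\mu)\rangle dt$. Thus $\mathcal E$ is convex and superadditive, and $\mathcal E(\theta\mu)\le\theta^{q_1}\mathcal E(\mu)$ for $\theta\le1$. It follows that $\operatorname{Cap}$ is countably subadditive, and that a set is polar exactly when it carries no nonzero measure of finite energy. Open sets and polar sets are quasi-open. So are countable unions and finite intersections of quasi-open sets.

### 2.4 Feynman–Kac kernels

For a kernel $K$, write $(K\zeta)(y)=\int K(y,x)\zeta(x)\,dm(x)$ and $(\eta K)(x)=\int\eta(y)K(y,x)\,dm(y)$. For $W\ge0$ bounded on $X\times[s,t]$, let $\Gamma^W_{s,t}$ be the Feynman–Kac kernel:
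$$\Gamma^W_{s,t}\zeta(y)=\mathbf E_{s,y}\big[e^{-\int_s^tW}\zeta(\xi_t)\big],\qquad \textstyle\int_s^tW:=\int_s^tW(\xi_\tau,\tau)\,d\tau .$$
If $W\le\kappa/t$, then $(s/t)^\kappa p_{t-s}\le\Gamma^W_{s,t}\le p_{t-s}$. Every solution satisfies
$$u(t)=u(s)\Gamma^{V_u}_{s,t},\qquad (s/t)^\kappa P_{t-s}u(s)\le u(t)\le P_{t-s}u(s).\tag{5}$$

Let $v$ be a subsolution, $u$ a supersolution, and $0\le W\le V_u$. Where $v\ge u$ we have $g(v)-g(u)\ge W(v-u)$. The maximum principle therefore gives
$$\langle(v-u)_+(t)\rangle\le\big\langle(v-u)_+(s)\cdot\Gamma^W_{s,t}1\big\rangle.\tag{6}$$

Finally, let $0\le\chi\le1$ and $\phi(t)=\Gamma^W_{t,T}\chi$. For every exponent $q>1$,
$$\int_s^T\Gamma^W_{s,t}\big(W(t)\phi(t)^q\big)\,dt\le\frac{\phi(s)}{q-1}.\tag{7}$$
Indeed, Jensen's inequality gives $\phi(t)^q\le\Gamma^{qW}_{t,T}\chi$. By the Markov property, the left side of (7) is at most
$$\mathbf E_{s,y}\Big[\chi(\xi_T)e^{-\int_s^TW}\int_s^TW(\xi_t,t)\,e^{-(q-1)\int_t^TW}dt\Big].$$
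The inner integral is at most $1/(q-1)$.

## 3. The main estimates

**Lemma 4.** Let $0\le V\le\kappa/t$ and $T>0$. Put $\phi(t)=\Gamma^V_{t,T}1$ and
$$Q_{s,t}(y,x)=\Gamma^V_{s,t}(y,x)\,\phi(x,t)/\phi(y,s).$$
There are positive constants $a_1,b_1,c,C$, depending only on $\Omega$ and $\kappa$, such that
$$c\gamma_t^{b_1}(x,y)\le Q_{s,t}(y,x)\le C\gamma_t^{a_1}(x,y)\qquad(0<4s\le t\le T).\tag{8}$$

The constants do not depend on $t/s$.

*Proof. Step 1.* Let $\delta=a/16$. We find $K\ge1$ such that
$$\phi(x,t)\le Ke^{\delta|x-y|^2/t}\phi(y,t)\quad\text{for all }x,y,t.\tag{9}$$
Set $V=0$ and $\phi=1$ for $t>T$, so that (9) holds for $t\ge T$. Let $A\ge2$ and assume (9) at time $At$. With $\tau=(A-1)t$ and $\psi=\phi(At)$, we have
$$A^{-\kappa}P_\tau\psi\le\phi(t)\le P_\tau\psi.$$
In this step, constants do not depend on $A$ or $K$.

By (1), $p_\tau(x,z)\le Ce^{C_1|x-y|^2/\tau}\gamma_\tau^{a/2}(y,z)$. Define $\theta\in(0,1)$ by $a/2=\theta b+(1-\theta)a/4$. Hölder's inequality gives
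$$P_\tau\psi(x)\le Ce^{C_1|x-y|^2/\tau}\big(\gamma^b_\tau\psi(y)\big)^\theta\big(\gamma_\tau^{a/4}\psi(y)\big)^{1-\theta}.$$
By (1), both $\gamma_\tau^b\psi(y)$ and $\inf_{B(y,\sqrt\tau)}\psi$ are at most $CP_\tau\psi(y)$. By (9) at time $At$,
$$\psi(z)\le CKe^{2\delta|z-y|^2/\tau}\inf_{B(y,\sqrt\tau)}\psi .$$
Since $2\delta<a/4$, this gives $\gamma_\tau^{a/4}\psi(y)\le CKP_\tau\psi(y)$. Therefore
$$\phi(x,t)\le C_2A^\kappa K^{1-\theta}e^{C_1|x-y|^2/((A-1)t)}\phi(y,t).$$
Choose $A$ with $C_1/(A-1)\le\delta$, and then $K\ge1$ with $C_2A^\kappa\le K^\theta$. Then (9) passes from time $At$ to time $t$. By induction it holds for all $t>0$.

*Step 2.* Let $2s\le t\le4s$. Then $\phi(y,s)$ is comparable to $P_{t-s}\phi(t)(y)$, which by (1) and (9) is comparable to $\phi(y,t)$. Using (1) and (9) again,
$$c\gamma_t^{3b}(y,x)\le Q_{s,t}(y,x)\le C\gamma_t^{a/2}(y,x)\qquad(2s\le t\le4s).\tag{10}$$

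*Step 3.* The kernels $Q_{s,t}$ satisfy $Q_{s,t}1=1$ and the Chapman–Kolmogorov equation. Given $t\ge2s$, put $t_k=2^{-k}t$ for $k<n$ and $t_n=s$, where $2\le t_{n-1}/s<4$. Consider the Markov chain with kernels $Q$ that starts at $y$ at time $s$. Let $D_k$ be the length of its step from time $t_{k+1}$ to time $t_k$.

By (10), $\mathbf E\exp(aD_k^2/4t_k)\le C$. Put $S=\sum_{k<n}\sqrt{t_k}\le4\sqrt t$. Then $S^{-1}\sum D_k$ is a convex combination of the numbers $D_k/\sqrt{t_k}$. By convexity of $r\mapsto e^{ar^2/4}$, with $a'=a/64$,
$$\int Q_{s,t}(y,z)\,e^{a'|y-z|^2/t}\,dm(z)\le C.\tag{11}$$

*Step 4.* For $t\ge4s$, write $Q_{s,t}=Q_{s,t/2}Q_{t/2,t}$. By (10),
$$Q_{t/2,t}(z,x)\le C\gamma_t^{a'/2}(x,y)\,e^{a'|y-z|^2/t}.$$
So (11) gives the upper bound in (8).

By (11), for a fixed large $R$, at least half the mass of $Q_{s,t/2}(y,\cdot)$ lies in $B(y,R\sqrt t)$. For $z$ in this ball, (10) gives $Q_{t/2,t}(z,x)\ge c\gamma_t^{7b}(x,y)$. This proves the lower bound. ∎

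Using (1), fix $L\ge4$ so large that, for all $t>0$,
$$p_{t'}\le C\gamma^{b_1}_{Lt}\quad(t/2\le t'\le t),\qquad\gamma_t^{a_1/2}\le Cp_{Lt}.\tag{12}$$
Given a solution $u$ and $0<T\le L$, define $\phi$ and $Q$ as in Lemma 4 with $V=V_u$, and put $w=u\phi$. By (5),
$$0\le w\le u,\qquad u(T)=w(s)Q_{s,T},\qquad\langle w(s)\rangle=\langle u(T)\rangle.\tag{13}$$

**Lemma 5.** There is $C_0$, independent of $u$, $T\le L$, $s<T/(2L)$ and $E\subset X$, such that $\eta=1_Ew(s)$ satisfies
$$\int_{2s}^{T/L}\langle g(P_{t-s}\eta)\rangle\,dt\le C_0\langle\eta\rangle .$$

*Proof.* Let $v(t)=(1_Eu(s))\Gamma^V_{s,t}$. Then $v\le u$ and $\eta Q_{s,t}=v(t)\phi(t)$. By (8) and (12),
$$P_{t-s}\eta\le C\,(v\phi)(Lt)\qquad(2s\le t\le T/L).$$
By (4) and $v\le u$, we have $g(v\phi)\le\phi^{q_1}g(v)\le\phi^{q_1}Vv$. Using (4) to change the time variable, and then (7), we obtain
$$\int_{2s}^{T/L}\langle g(P_{t-s}\eta)\rangle dt\le C\int_s^T\langle vV\phi^{q_1}\rangle dt\le\frac C{q_1-1}\langle1_Eu(s)\phi(s)\rangle .\qquad∎$$

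## 4. Moderate solutions and capacity

**Lemma 6.**

(i) For each moderate solution $u$ there is a unique finite measure $\mu$ such that
$$u(t)+\int_0^tP_{t-\tau}g(u(\tau))\,d\tau=P_t\mu .\tag{14}$$
Moreover $\langle P_t\mu-u(t)\rangle=\int_0^t\langle g(u)\rangle\to0$ as $t\to0$, and $u_\mu\le u_{\mu'}$ if and only if $\mu\le\mu'$.

(ii) Let $s_n\to0$, and let $v_n$ be the solution with data $\eta_n$ at time $s_n$, where $\rho\eta_n$ is bounded. Suppose that $\eta_nm$ converges narrowly to a finite measure $\sigma$. Suppose also that $v_n\le\bar u$, where $\int_0^1\langle g(\bar u)\rangle<\infty$. Then $\sigma$ is good and $v_n\to u_\sigma$.

(iii) Measures of finite energy are good. Sums, minorants and finite increasing limits of good measures are good, and $u_{\mu+\mu'}\le u_\mu+u_{\mu'}$.

(iv) For any solution $u$, the set $\mathcal I(u)$ is closed under minorants, finite increasing limits, and the operation $\mu\vee\mu'$.

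*Proof.* (i) Integrating (3) shows that $g(u)$ is integrable on $X\times(0,\infty)$. Let $s\to0$ in (3) along a sequence for which $u(s)m$ converges vaguely to some $\mu$. This gives (14). Integrating (14) gives the $L^1$ statement. Hence $u(t)m\to\mu$ narrowly, and $\mu$ is unique.

If $\mu\le\mu'$, then $\langle(u_\mu-u_{\mu'})_+(s)\rangle\to0$, and (6) with $W=0$ gives $u_\mu\le u_{\mu'}$. In particular $\mu$ determines $u$. The converse follows by letting $t\to0$.

(ii) Write (3) for $v_n$ and pass to any convergent subsequence. By dominated convergence, its limit satisfies (14) with the measure $\sigma$.

(iii) Apply (ii) with the following choices.

* If $\mathcal E(\mu)<\infty$, take $\eta_n=\min(P_{s_n}\mu,M_n/\rho)$ with $M_n$ large, and $\bar u(t)=P_t\mu$.
* For a sum, take $\bar u=u_\mu+u_{\mu'}$ and $\eta_n=\bar u(s_n)$. Here $g(\bar u)$ is integrable by (4).
* For $\sigma\le\mu$ with $\mu$ good, take $\eta_n=\min(P_{s_n}\sigma,u_\mu(s_n))$ and $\bar u=u_\mu$.

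If $\mu_n\uparrow\mu$ with $\mu$ finite, monotone convergence in (14) shows that $\mu$ is good and $u_{\mu_n}\uparrow u_\mu$.

(iv) Only the last property remains. Take $\eta_n=\max(u_\mu,u_{\mu'})(s_n)\le u(s_n)$ and $\bar u=u_\mu+u_{\mu'}$. A narrow limit point $\sigma$ of $\eta_nm$ satisfies $\sigma\ge\mu\vee\mu'$, and $u_\sigma\le u$ by (ii). ∎

It follows that each $U_E$ is a solution and that $U_{E\cup E'}\le U_E+U_{E'}$.

**Proposition 7.** For every $E$,
$$\operatorname{Cap}(E)\le\langle U_E(1)\rangle\le C\operatorname{Cap}(E),$$
which is Theorem 1(e). Moreover,
$$\rho(x)U_E(x,t)\le Ct^{-\beta}e^{-c\operatorname{dist}(x,E)^2/t}\qquad(t\le1).\tag{15}$$

*Proof.* If $\mathcal E(\mu)<\infty$, then (14) gives $\langle u_\mu(1)\rangle\ge|\mu|-\mathcal E(\mu)$. This is the first inequality.

Now let $\mu$ be good and carried by $E$. Take $u=u_\mu$, $T\le L$, and $w$ as in (13). Since $w(s)\le P_s\mu$, along some sequence $s\to0$ we have $w(s)m\to\sigma\le\mu$ narrowly. By (13), Lemma 5 and Fatou's lemma,
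$$|\sigma|=\langle u(T)\rangle,\qquad\int_0^{T/L}\langle g(P_t\sigma)\rangle dt\le C_0|\sigma| .$$
Take $T=L$ and a small fixed $\delta>0$. Using (5),
$$\operatorname{Cap}(E)\ge\delta|\sigma|-C_0\delta^{q_1}|\sigma|\ge c\langle u(L)\rangle\ge c'\langle u(1)\rangle .$$
Monotone convergence gives the second inequality.

Next take $T\le1$ and put $d=\operatorname{dist}(x,E)$. Passing to the limit in (13), with (8) and (12), gives
$$P_{T/L}\sigma\le Cu(T),\qquad u(x,T)\le C\int\gamma_T^{a_1}(x,y)\,d\sigma(y)\le Ce^{-a_1d^2/2T}P_{LT}\sigma(x).$$
The Dirichlet heat semigroup contracts $L^\infty$. So by (2),
$$\rho P_{LT}\sigma\le C\rho P_{LT-T/L}u(T)\le C\|\rho u(T)\|_\infty\le CT^{-\beta}.$$
Taking the supremum over $\mu$ proves (15). ∎

**Proof of Theorem 1(a).** Let $\mu$ be good and $E$ polar. Proposition 7 gives $u_{\mu|_E}=0$, so $\mu(E)=0$.

Conversely, let $\mu\neq0$ be finite and vanish on polar sets. We first show that $\mu$ dominates a nonzero good measure, by the argument of Rainwater's lemma. We may assume that $\mu$ is carried by a compact set $K$.

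Let $\mathcal K$ be the set of measures $\sigma$ on $K$ with $|\sigma|\le1$ and $\mathcal E(\sigma)\le1$. It is convex, and weak\* compact by Fatou's lemma. We have
$$|\mu\wedge\sigma|=\inf\Big\{\int(1-\zeta)\,d\mu+\int\zeta\,d\sigma:\ \zeta\in C(K),\ 0\le\zeta\le1\Big\}.$$
Suppose this vanishes for every $\sigma\in\mathcal K$. By the minimax theorem, there are $\zeta_n$ for which the expression in braces is below $2^{-n}$ for all $\sigma\in\mathcal K$. The set $\{\zeta_n\to1\}$ then carries $\mu$. It is null for every $\sigma\in\mathcal K$, hence polar, which is a contradiction. So some $\mu\wedge\sigma$ is nonzero, and it is good.

By Lemma 6(iii), there is a good measure $\mu'\le\mu$ of maximal mass. If $\mu'\neq\mu$, we could add to it a nonzero good minorant of $\mu-\mu'$. Hence $\mu=\mu'$ is good. ∎

## 5. The trace is a fine measure

Fix a solution $u$ and put $V=V_u$. Define
$$\mathcal R=\Big\{y\in X:\ \mathbf P_{0,y}\Big(\int_0^1V<\infty\Big)>0\Big\},\qquad\mathcal S=X\setminus\mathcal R .$$
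Consider any function $\psi(s)=\Gamma^{\theta V}_{s,T}\chi$, with $\theta,T>0$ and $0<\chi\le1$. Put
$$\psi_0(y)=\mathbf E_{0,y}\big[e^{-\theta\int_0^TV}\chi(\xi_T)\big].$$
Then $\{\psi_0>0\}=\mathcal R$. For every good $\mu$,
$$u_\mu(s)\psi(s)\,m\to\psi_0\,\mu\quad\text{narrowly as }s\to0.\tag{16}$$
To see this, use Lemma 6(i) to replace $u_\mu(s)$ by $P_s\mu$. For $\zeta\in C_b(X)$, dominated convergence gives
$$\langle\zeta\psi(s)P_s\mu\rangle=\int\mathbf E_{0,y}\big[\zeta(\xi_s)e^{-\theta\int_s^TV}\chi(\xi_T)\big]d\mu(y)\to\int\zeta\psi_0\,d\mu .$$

From now on $\chi(x)=e^{-|x|}$. Then $\langle u(1)\chi\rangle<\infty$, because $\rho u(1)$ is bounded and $m$ has polynomial growth. Put $\Phi(s)=\Gamma^V_{s,1}\chi$, define $\Phi_0$ as above, and let $\mathcal R_k=\{\Phi_0>1/k\}$. Thus $\mathcal R_k\uparrow\mathcal R$.

**Lemma 8.**

(i) $\int\Phi_0\,d\mu\le\langle u(1)\chi\rangle$ for all $\mu\in\mathcal I(u)$.

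(ii) Every good measure carried by $\mathcal S$ belongs to $\mathcal I(u)$.

(iii) Each $\mathcal R_k$ is quasi-open.

(iv) $\operatorname{tr}u$ is a fine measure, and $\mathcal I(u)$ is the set of finite measures $\le\operatorname{tr}u$.

*Proof.* (i) We have $\langle u_\mu(s)\Phi(s)\rangle\le\langle u(s)\Phi(s)\rangle=\langle u(1)\chi\rangle$. Apply (16).

(ii) By (6), $\langle(u_\mu-u)_+(T)\rangle\le\langle u_\mu(s)\cdot\Gamma^V_{s,T}1\rangle$. The right side tends to $0$ by (16).

(iii) The Markov property gives
$$P_\tau\Phi(\tau)-\Phi_0=e_\tau:=\int_0^\tau P_t\big(V(t)\Phi(t)\big)\,dt,$$
and $P_\tau\Phi(\tau)$ is continuous on $X$.

Let $\bar q=q_2/(q_2-1)$ and $j\ge1$. We claim that
$$jV\Phi r\le g(r)+C_jVu\Phi^{\bar q}\qquad(r\ge0).$$
Put $r_0=j^{1/(q_1-1)}\Phi^{\bar q-1}u$. For $r\le r_0$ the claim holds with $C_j=j^{q_1/(q_1-1)}$. For $r>r_0$, (4) gives $g(r)/r\ge j\Phi^{(\bar q-1)(q_2-1)}V=j\Phi V$. This proves the claim.

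If $\mu$ is finite and carried by $\{e_\tau>1/j\}$, it follows that
$$|\mu|\le\int_0^\tau\langle jV\Phi\,P_t\mu\rangle dt\le\mathcal E(\mu)+C_j\int_0^\tau\langle Vu\Phi^{\bar q}\rangle dt .$$
Integrating (7) against $u(s)m$ shows that $\int_0^1\langle Vu\Phi^{\bar q}\rangle\le\langle u(1)\chi\rangle/(\bar q-1)<\infty$. Hence $\operatorname{Cap}\{e_\tau>1/j\}\to0$ as $\tau\to0$.

We can therefore choose $\tau_j$ so that $G=\bigcup_j\{e_{\tau_j}>1/j\}$ has arbitrarily small capacity. On $X\setminus G$, the function $\Phi_0$ is a uniform limit of continuous functions. So $\mathcal R_k$ agrees with an open set outside $G$.

(iv) The set function $\nu=\operatorname{tr}u$ is the supremum of a directed family of measures, so it is a measure. It vanishes on polar sets by Theorem 1(a). By (i), $\nu(\mathcal R_k)<\infty$. Hence $\nu|_{\mathcal R_k}\in\mathcal I(u)$ by Lemma 6(iv).

A finite measure $\mu\le\nu$ is good. It is the increasing limit of the measures $\mu|_{\mathcal S}\vee\mu|_{\mathcal R_k}$, so it lies in $\mathcal I(u)$. The reverse inclusion is immediate.

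To prove regularity, let $\nu(E)<\infty$ and $\varepsilon>0$. The set $E\cap\mathcal S$ is polar. Otherwise, by (ii), all multiples of some nonzero measure on it would lie in $\mathcal I(u)$.

Write $E\cap\mathcal R$ as a disjoint union of sets $E_k\subset\mathcal R_k$. Since $\nu|_{\mathcal R_k}$ is finite, there are open sets $O_k\supset E_k$ with $\nu(O_k\cap\mathcal R_k)\le\nu(E_k)+2^{-k}\varepsilon$. The quasi-open set $(E\cap\mathcal S)\cup\bigcup_k(O_k\cap\mathcal R_k)$ contains $E$ and has measure at most $\nu(E)+\varepsilon$. ∎

## 6. Proof of Theorem 1(b)

Let $u^*=\sup\{u_\mu:\mu\in\mathcal I(u)\}$. By Lemma 6(iv), $u^*\le u$ is a solution and an increasing limit of moderate solutions. We show that $u^*=u$.

**Step 1: $u(T)\le Cu^*(\Lambda T)$ for $T\le1$, where $\Lambda=L+1+1/L$.**

Let $w$ be as in (13), put $\tau=T/L$, and let $s$ run through a sequence tending to $0$. For $z\in\Omega$ define
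$$A_s(z)=\frac1{m_T(z)}\int_{B(z,\sqrt T)}w(s)\,dm .$$
The lower bound in (8), with (13), gives $A_s\le Cu(T)$. For $|y-z|<\sqrt T$, (12) gives $\gamma_T^{a_1}(x,y)\le Cp_{LT}(x,z)$. Average this over $z\in B(y,\sqrt T)$ and use the upper bound in (8). We obtain
$$A_s\le Cu(T),\qquad u(T)\le CP_{LT}A_s.\tag{17}$$

Fix $z$ and put $\eta_s=1_{B(z,\sqrt T)}w(s)$. Fix $0<\delta\le2^{-\kappa}$ with $C_0\delta^{q_1-1}\le1/4$. Let $v_s$ be the solution with data $\delta P_s\eta_s$ at time $2s$. By (5), these data are at most $u(2s)$. Thus
$$v_s\le u,\qquad v_s(t)\le\delta P_{t-s}\eta_s .$$
By (3), (4) and Lemma 5,
$$\langle\delta P_{\tau-s}\eta_s-v_s(\tau)\rangle=\int_{2s}^\tau\langle g(v_s)\rangle dt\le C_0\delta^{q_1}\langle\eta_s\rangle\le\tfrac\delta4\langle\eta_s\rangle .$$
By (1), for a fixed large $R$, at least half the mass of $P_{\tau-s}\eta_s$ lies in $B'=B(z,R\sqrt T)$. Hence
$$\int_{B'}v_s(\tau)\,dm\ge\tfrac\delta4\langle\eta_s\rangle=\tfrac\delta4\,m_T(z)A_s(z).$$

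Choose a subsequence along which $A_s(z)$ tends to its upper limit and $v_s$ converges to a solution $v\le u$. The masses $\langle\eta_s\rangle$ are bounded by (17), so $v$ is moderate. Therefore $v\le u^*$, and
$$\limsup_{s\to0}A_s(z)\le\frac C{m_T(z)}\int_{B'}u^*(\tau)\,dm\le CP_Tu^*(\tau)(z).$$
Apply the reverse Fatou lemma in (17), with dominating function $Cu(T)$, and then (5). This gives
$$u(T)\le CP_{(L+1)T}u^*(\tau)\le Cu^*(\Lambda T).$$

**Step 2: $u\le Mu^*$ for some $M\ge1$.**

In this step we use the unnormalised functions, for which Step 1 holds with another constant. For $t\ge T$ we have $h(t+(\Lambda-1)T)\le Ch(t)$. Also $f(Mr)\ge M^{q_1}f(r)$. So for a large $M$ independent of $T\le1$, the function $Mu^*(x,t+(\Lambda-1)T)$ is a supersolution for $t>T$ and dominates $u$ at $t=T$. Apply the comparison principle and let $T\to0$.

**Step 3: $u=u^*$.**

Let $\varepsilon=1/(2M)$ and $\tilde u=u^*-\varepsilon(u-u^*)$. By Step 2, $\varepsilon u\le\tilde u\le u^*$. Convexity gives $(1+\varepsilon)g(u^*)\le g(\tilde u)+\varepsilon g(u)$, so $\tilde u$ is a supersolution. By (4), $V_{\tilde u}\ge\theta V$, where $V=V_u$ and $\theta=\varepsilon^{q_2-1}$.

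Fix $\mu\in\mathcal I(u)$. Put $Z=(u_\mu-\tilde u)_+$ and $\psi(s)=\Gamma^{\theta V}_{s,1}1$. Then
$$Z\le u_\mu,\qquad Z\le u-u^*.$$
Choose $s_n\to0$ such that $Z(s_n)\psi(s_n)m$ converges narrowly to a measure $\sigma$. By (6), $\langle Z(1)\rangle\le|\sigma|$. By (16), $\sigma\le\psi_0\mu$, so $\sigma$ is carried by $\mathcal R$.

For any $\mu'\in\mathcal I(u)$ we have
$$\eta_n:=u_{\mu'}(s_n)+Z(s_n)\psi(s_n)\le u^*(s_n)+(u-u^*)(s_n)=u(s_n).$$
Lemma 6(ii), with $\bar u=u_{\mu'}+u_\mu$, shows that $\mu'+\sigma\in\mathcal I(u)$. By induction, $k\sigma\in\mathcal I(u)$ for every $k$. Lemma 8(i) then forces $\sigma(\mathcal R)=0$.

Thus $\sigma=0$ and $u_\mu(1)\le\tilde u(1)$. Taking the supremum over $\mu$ gives $u^*(1)\le\tilde u(1)$, which means $u(1)=u^*(1)$. Hence $u=u^*$. ∎

## 7. Proof of Theorem 1(c) and (d)

By (b) and Lemma 8(iv), every solution satisfies $u=\sup\{u_\mu:\mu\le\operatorname{tr}u,\ \mu\text{ finite}\}$. Hence $u\le u'$ if and only if $\operatorname{tr}u\le\operatorname{tr}u'$. For (c), it remains to show that every fine measure is a trace.

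**Lemma 9.** Let $O$ be quasi-open. Let $\mu,\sigma$ be good, with $\mu$ carried by $O$. If $u_\mu\le u_\sigma+U_{X\setminus O}$, then $\mu\le\sigma$.

*Proof.* Let $O'$ be open, $G=O\triangle O'$ and $F=X\setminus O'$. Then $U_{X\setminus O}\le U_G+U_F$. For compact $K\subset O'$,
$$Z:=(u_{\mu|_K}-u_\sigma-U_G)_+\le\min\big(P_t(\mu|_K),\,U_F\big).$$
Use (15) on a compact neighbourhood of $K$ in $O'$, and the bound $P_t(\mu|_K)$ outside it. This shows that $\langle Z(t)\rangle\to0$ as $t\to0$. By (6), $Z=0$.

Exhaust $O'$ by compact sets and use $\mu\le\mu|_{O'}+\mu|_G$. We get $u_\mu\le u_\sigma+2U_G$. For $t\le1$, (5) and Proposition 7 give $\langle U_G(t)\rangle\le Ct^{-\kappa}\operatorname{Cap}(G)$. Since $\operatorname{Cap}(G)$ can be made arbitrarily small, $u_\mu\le u_\sigma$. ∎

**Surjectivity.** Let $\nu$ be a fine measure. Its finite minorants are good and form a directed family. So $u=\sup\{u_\mu:\mu\le\nu,\ \mu\text{ finite}\}$ is a solution. Put $\nu'=\operatorname{tr}u$, and let $\mathcal O$ be the family of quasi-open sets of finite $\nu$-measure.

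For $O\in\mathcal O$, Lemma 6(iii) gives
$$u_{\nu|_O}\le u\le u_{\nu|_O}+U_{X\setminus O}.\tag{18}$$
By Lemma 9, $\nu'|_O=\nu|_O$. In particular, $\nu'(E)=\nu(E)$ whenever $\nu(E)<\infty$.

Now minimise $\langle U_F(1)\chi\rangle$ over the complements $F$ of countable unions of members of $\mathcal O$. This family is closed under countable intersections, so there is a minimiser $F_0$. We already know that $\nu'=\nu$ on $X\setminus F_0$.

For $O\in\mathcal O$, minimality gives $U_{F_0\setminus O}=U_{F_0}$. Apply Lemma 9 with $\sigma=0$ to the quasi-open set $X\setminus(F_0\setminus O)$. It shows that $F_0\cap O$ carries no nonzero good measure, so $F_0\cap O$ is polar.

By the regularity of $\nu$, every nonpolar subset of $F_0$ therefore has infinite $\nu$-measure. So every good measure carried by $F_0$ is $\le\nu$, and hence $\le\nu'$. Thus $\nu'$ is also infinite on nonpolar subsets of $F_0$. Both measures vanish on polar sets, so $\nu'=\nu$. This proves (c).

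**Proof of (d).** For open $O$ and $\mu\in\mathcal I(u)$, we have $\liminf_{t\to0}\int_Ou(t)\,dm\ge\mu(O)$. This gives the first assertion. The second follows from (18), (15) and Lemma 6(i). The proof of Theorem 1 is complete. ∎

The trace can also be read directly from $u$ near $t=0$.

**Proposition 10.** Let $\nu=\operatorname{tr}u$, $V=V_u$ and $\psi(s)=\Gamma^{2V}_{s,1}\chi$. Then $u(s)\psi(s)m\to\psi_0\nu$ narrowly as $s\to0$. On $\{\psi_0=0\}$, the measure $\nu$ is zero on polar sets and infinite on all other sets.

*Proof.* The last statement follows from Lemma 8. For any solution $v\le u$, Duhamel's formula gives
$$\langle v(s)\psi(s)\rangle=\langle v(1)\chi\rangle-\int_s^1\langle(2V-V_v)v\psi\rangle dt .$$
Taking $v=u$ shows that $Vu\psi$ is integrable on $X\times(0,1)$.

Now take $v=u_{\mu_n}\uparrow u$. Let $s\to0$ using (16), and then let $n\to\infty$ using dominated convergence. This gives
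$$\lim_{s\to0}\langle u(s)\psi(s)\rangle=\lim_n\int\psi_0\,d\mu_n\le\int\psi_0\,d\nu .$$
On the other hand, (16) applied to the measures $\nu|_{\mathcal R_k}$ gives $\liminf_{s\to0}\langle\zeta u(s)\psi(s)\rangle\ge\int\zeta\psi_0\,d\nu$ for $0\le\zeta\in C_b(X)$. Apply this to $\zeta$ and to $\|\zeta\|_\infty-\zeta$. ∎

## 8. Proof of Corollary 2

We write $\asymp$ for two-sided bounds up to constants. The energy is now homogeneous of degree $q$. Optimising over multiples of $\mu$ gives
$$\operatorname{Cap}(E)=c_q\sup\{|\mu|^{q'}:\ \mu\text{ carried by }E,\ \mathcal E(\mu)\le1\}.\tag{19}$$
Suppose that $\mathcal E(\delta_y)$ is locally bounded for $y$ in an open set $D\subset X$. Then the capacities of points are locally bounded below in $D$. So $D$ contains no nonempty polar set, and every quasi-open set meets $D$ in an open set. On $D$, fineness therefore means ordinary outer regularity, and by Theorem 1(d) our trace is the classical one.

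**(i)** We have $\mathcal E(\delta_y)=c\int_0^1t^{\alpha-N(q-1)/2}dt$, which is finite for $q<q_c$. The preceding remark then applies with $D=\mathbb R^N$.

Now let $q\ge q_c$ and $s=2(1+\alpha)/q$, so that $sq'\le N$. Summing over a grid of cubes $J$ of diameter $\sqrt t/2$ gives
$$t^{N(q-1)/2}\|e^{t\Delta}\mu\|_q^q\asymp\sum_J\mu(J)^q\asymp\int\mu(B(x,\sqrt t))^{q-1}d\mu(x).$$
Hence
$$\mathcal E(\mu)\asymp\int\!\!\int_0^1\Big(\frac{\mu(B(x,r))}{r^{N-sq'}}\Big)^{q-1}\frac{dr}r\,d\mu(x)\asymp\|G_s*\mu\|_q^q .$$
Here $G_s$ is the Bessel kernel, and the last equivalence is Wolff's inequality [AH, Theorem 4.5.2]. By the dual definition of capacity [AH, §2.5], $C_{s,q'}(E)$ is the supremum of $|\mu|^{q'}$ over measures carried by $E$ with $\|G_s*\mu\|_q\le1$. Compare this with (19).

**(ii)** Let $d(x)=\operatorname{dist}(x,\partial\Omega)$. Then $\rho\le Cd$ everywhere, and $\rho\asymp d$ on bounded sets. For $y$ in a bounded set and $t\le1$, we get $m_t(y)\asymp t^{N/2}(d(y)+\sqrt t)^2$. Also
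$$\mathcal E(\mu)\asymp\int_0^1t^\alpha\int_\Omega\rho^{q+1}(P_t\mu)^q\,dx\,dt .$$
So (1) gives, locally uniformly in $y\in X$,
$$\mathcal E(\delta_y)\le C\int_0^1t^{\alpha-N(q-1)/2}(d(y)+\sqrt t)^{1-q}\,dt .$$
This is locally bounded in $\Omega$ if $q<q_c$, and in $X$ if $q<1+2(1+\alpha)/(N+1)$. The first two assertions follow.

Let $\sigma$ be surface measure on $\partial\Omega$. By (1), $P_t\sigma\le Ct^{-3/2}e^{-cd^2/t}$ for $t\le1$. Hence $\mathcal E(\sigma)\le C\int_0^1t^{\alpha+1-q}dt$, which is finite for $q<2+\alpha$.

Conversely, let $\mu\neq0$ be carried by $\partial\Omega$. For a fixed large $R$, at least half the mass of $(P_t\mu)m$ lies in $\{d<R\sqrt t\}$. The integral of $\rho\,dx$ over this set is at most $Ct$. By Hölder's inequality,
$$\int\rho^{q+1}(P_t\mu)^q\,dx\ge c|\mu|^qt^{1-q}.$$
Thus $\mathcal E(\mu)=\infty$ if $q\ge2+\alpha$. ∎

## 9. Proof of Theorem 3

**The coefficient.** Put $r_n=2^{-n}$, $t_0=1$ and $h_1=1$. We choose $t_1,t_2,\dots$ successively, with $t_n\le t_{n-1}/8$. Each smallness requirement on $t_n$ below depends only on $n$ and the earlier choices. Set
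$$h_{n+1}=\exp(-6(q-1)r_n^2/t_n),$$
and require $h_{n+1}<h_n$ and $h_n\log(t_{n-1}/2t_n)\ge1$. Let $h$ be smooth and nondecreasing, with $h=h_n$ on $[3t_n/2,t_{n-1}]$ and $h=1$ on $[1,\infty)$. Then
$$\int_0^1h(t)\,\frac{dt}t=\infty.\tag{20}$$

The function $Y(t)=\big((q-1)\int_0^th\big)^{-1/(q-1)}$ is a solution. We have $\int_0^{t_n}h\le t_nh_{n+1}$ and $\int_0^{2t_n}h\ge t_nh_n/2$. So for small $t_n$,
$$Y(t_n)\ge e^{5r_n^2/t_n}\,Y(2t_n).\tag{21}$$

**A nonzero solution.** Put $c_0=2^{-1/(q-1)}$, and let $B_r$ be the ball of radius $r$ about the origin. If $y'=-hy^q$ and $y(s)=M$, then $y(t)e^{(t-s)\Delta}1_{B_r}$ is a subsolution, and $y\ge c_0\min(M,Y)$. Therefore
$$u(s)\ge M1_{B_r}\ \Longrightarrow\ u(t)\ge c_0\min(M,Y(t))\,e^{(t-s)\Delta}1_{B_r}.\tag{22}$$

Consider the property
$$(A_n)\qquad u(2t_n)\ge\tfrac12c_0Y(2t_n)1_{B_{r_n}} .$$
If $(A_{n+1})$ holds, then (21) and (22) give, on $B_{2r_n}$ and for small $t_n$,
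$$u(t_n)\ge\tfrac12c_0^2\,Y(t_n)\,|B_{r_{n+1}}|\,(4\pi t_n)^{-N/2}e^{-9r_n^2/2t_n}\ge Y(2t_n).$$
For small $t_n$ we also have $e^{t_n\Delta}1_{B_{2r_n}}\ge\frac12$ on $B_{r_n}$. A second use of (22) gives $(A_n)$.

Let $u_n$ be the solution for $t>2t_n$ with equality in $(A_n)$. Then $u_n\le Y$, and $u_n$ satisfies $(A_1)$. A subsequence converges to a positive solution $u\le Y$.

**It vanishes initially away from the origin.** The summation below is a discrete analogue of the Dini condition of [SV]. Put
$$s_k=2^{-k},\qquad d_k=\big(8s_k(k+\log^+Y(s_{k+1}))\big)^{1/2}.$$
For $4t_{n+1}\le t\le4t_n$ we have $\int_0^th\ge th_{n+1}/2$, so $\log^+Y(t)\le C(r_n^2/t_n+\log(2/t))$. Hence
$$\sum_kd_k\le C+C\sum_n\ \sum_{k:\,s_k\le8t_n}\big(s_kr_n^2/t_n\big)^{1/2}\le C+C\sum_nr_n<\infty .$$

Let $R_k=\sum_{j\ge k}d_j$. Fix $n$, and let $M_k$ be the supremum of $u_n$ over $\{|x|\ge r_n+R_k,\ 2t_n\le t\le s_k\}$, with $M_k=0$ if this set is empty. Comparison with the heat equation from time $\max(s_{k+1},2t_n)$ gives
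$$M_k\le M_{k+1}+2^{N/2}e^{-d_k^2/8s_k}Y(s_{k+1})\le M_{k+1}+2^{N/2}e^{-k}.$$
So $M_k\le Ce^{-k}$, uniformly in $n$. Thus $u\le Ce^{-k}$ for $|x|>R_k$ and $t\le s_k$, where $R_k\to0$.

**Conclusion.** Let $v\le u$ be moderate. Since $v\le Y$, the proof of Lemma 6(i) applies without the doubling hypothesis. It shows that $hv^q$ is integrable and that $\|v(t)-e^{t\Delta}\mu\|_1\to0$ for some finite $\mu$. By the previous step, $\mu=\ell\delta_0$.

If $\ell>0$, then $\int_{|x|<\sqrt t}v\,dx\ge c\ell$ for small $t$. Hölder's inequality gives $\int v^q\,dx\ge c\ell^qt^{-N(q-1)/2}\ge c\ell^q/t$. By (20), $hv^q$ is then not integrable, a contradiction. Hence $v=0$. ∎
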